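\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\Z{{\mathbb Z}}

\title{Comparing torus links with one signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Baader's theorem that, for almost all torus links, signatures and Euler characteristics determine the cobordism distance up to a constant factor. It uses one braid identity and one well-chosen signature, and it shows that the factor can be taken to be $35$.
\end{abstract}

\maketitle

\section{Introduction}

For an oriented link $K \subset S^3$, let $\chi(K)$ be the largest Euler characteristic of a smooth oriented surface in the $4$-ball that has boundary $K$ and no closed components. The local Thom conjecture, proved by Kronheimer and Mrowka (\cite{KM}, see also~\cite{Ru}), computes this number for positive torus links:
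\begin{equation}
\chi(T(p,q))=p+q-pq.
\label{thom}
\end{equation}
The maximum is attained by the Milnor fibre, which is connected. The relative problem asks for the cobordism distance $d_\chi(K,L)$, the least value of $-\chi(S)$ over all smooth oriented cobordisms $S \subset S^3 \times [0,1]$ from $K$ to $L$ without closed components. Exact or nearly exact values are known for special families of torus links (\cite{BF}, \cite{Fe2}, \cite{FP}). Baader~\cite{Ba} found the distance up to a universal factor, after discarding finitely many torus links of each braid index. The aim of this note is a simple proof of his theorem, in the following explicit form.

\begin{theorem}
Let $K=T(a,b)$ and $L=T(c,d)$, where $2 \leq a \leq b$, $a \leq c$ and $d \geq c^3$. Then
$$\tau(K,L) \leq d_\chi(K,L) \leq 35 \, \tau(K,L).$$
\end{theorem}

As in~\cite{Ba}, we write $\sigma_\omega$ for the Levine-Tristram signatures and set
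$$\tau(K,L)=\max \Bigl\{ |\chi(K)-\chi(L)|, \ \max_{\omega \in S^1} |\sigma_\omega(K)-\sigma_\omega(L)| \Bigr\}.$$
The theorem covers all pairs of torus links once we discard the trivial knot and the links $T(p,q)$ with $p \leq q<p^3$. These are finitely many for each braid index $p$, and no more than in the original proof, which assumes $d \geq \max\{c^3,120c^2\}$.

The first inequality is classical; the content lies in the second. For $a<c$, the argument in~\cite{Ba} separates two cases. If $c \geq a+2$, it estimates the ordinary signature by recursion formulas and a quasimorphism argument; the arXiv version omits the details for three exceptional pairs $(a,c)$. If $c=a+1$, it compares the slopes of the two signature functions. We replace both cases by one observation: the signature of $T(p,q)$ is essentially a trapezoidal sum for a convex function with one corner. Placing that corner at $\lfloor a/2 \rfloor/a$ makes the trapezoidal rule exact for $K$, while its error for $L$ has the favourable sign and need not be computed.

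Several ingredients have precedents. The plan of passing through a torus link of braid index $a$ with about the same product of parameters as $L$ is Baader's. Lemma~1 is the case of consecutive indices of~\cite[Proposition~1]{Ba}, which is shown there by figures. We need only this case, and derive it from a standard braid identity. A variant of that identity appears in Feller's paper~\cite{Fe1}, which also realises Baader's cobordisms by deformations of singularities. The piecewise affine approximation of the signatures of torus links is due to Gambaudo and Ghys~\cite[Proposition~5.2]{GG}; Lemma~2 is a form of it, proved here from scratch. Our root of unity is also the one proposed in~\cite{BLMT} for locally flat cobordisms between thin and thick torus knots.

Section~2 constructs the cobordisms and Section~3 proves Theorem~1. Section~4 records how the constant improves for longer links. Apart from elementary facts on braids and signatures, we quote only~(\ref{thom}), the lattice point formula~(\ref{lattice}) and the Murasugi-Tristram inequality.

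\section{Removing strands}

Let $s_1,s_2,\ldots$ be the standard generators of the braid groups. The link $T(p,q)=T(q,p)$ is the closure of $(s_1 \cdots s_{p-1})^q \in B_p$, and also of the conjugate braid $(s_{p-1} \cdots s_1)^q$. Deleting a letter from a braid word changes the closure by one oriented saddle move. A sequence of $N$ saddle moves traces out a cobordism of Euler characteristic $-N$, all of whose components meet both ends.

For torus links $M$ and $L$, we write $M \preceq L$ if they are related by $\chi(M)-\chi(L)$ saddle moves (compare the optimal cobordisms of~\cite{Fe2}). This relation is transitive. Deleting $p-1$ letters turns $T(p,q+1)$ into $T(p,q)$, so by~(\ref{thom}),
\begin{equation}
T(p,q) \preceq T(p,q') \quad \text{whenever } 1 \leq q \leq q'.
\label{shorten}
\end{equation}
The next move removes a strand and preserves the product of the parameters.

\begin{lemma}
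For all $n \geq 2$ and $k \geq 1$, we have $T(n,k(n+1)) \preceq T(n+1,kn)$.
\end{lemma}

\begin{proof}
Put $\delta=s_1 \cdots s_n$ and $\rho=s_{n-1} \cdots s_1$. The full twist $\delta^{n+1}$ on $n+1$ strands equals the full twist $\rho^n$ on the first $n$ strands, followed by one turn of the last strand around the others:
$$\delta^{n+1}=\rho^n \, (s_n \cdots s_1)(s_1 \cdots s_n)=\rho^n s_n \rho \, \delta.$$
Hence $\delta^n=\rho^n s_n \rho$, and $T(n+1,kn)$ is the closure of $(\rho^n s_n \rho)^k$. This word contains the letter $s_n$ exactly $k$ times. Delete $k-1$ of these letters and remove the last one by a Markov destabilisation. We are left with $\rho^{k(n+1)} \in B_n$, whose closure is $T(n,k(n+1))$. By~(\ref{thom}), the Euler characteristics of the two links differ by $k-1$, as required.
\end{proof}

\begin{proposition}
For $2 \leq a \leq c \leq d$, there is an integer $e \geq a$ with
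$$T(a,e) \preceq T(c,d) \quad \text{and} \quad ae \geq cd-(c-a)c^2.$$
\end{proposition}

\begin{proof}
Given $T(n+1,q)$ with $a \leq n<c$ and $q \geq n+1$, put $k=\lfloor q/n \rfloor$. By Lemma~1 and~(\ref{shorten}),
$$T(n,k(n+1)) \preceq T(n+1,kn) \preceq T(n+1,q).$$
The first parameter has dropped by one, the second is still at least as large as the first, and their product has dropped by $(n+1)(q-kn)<c^2$. Apply this step $c-a$ times, starting from $T(c,d)$.
\end{proof}

\section{Signatures and the trapezoidal rule}

Let $V$ be a Seifert matrix of a link. Its Levine-Tristram signature $\sigma_\omega$ at $\omega \in S^1$ is the signature of the Hermitian matrix $(1-\omega)V+(1-\overline{\omega})V^T$ (\cite{Le}, \cite{Tr}). For torus links it is given by a classical lattice point count (\cite{Br} for $\omega=-1$; see \cite[Section~9]{Or} for the general case). If $\omega=e^{2\pi i \theta}$ with $0<\theta<1$, then
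\begin{equation}
\sigma_\omega(T(p,q))=\sum_{x=1}^{p-1} \sum_{y=1}^{q-1} \epsilon \Bigl( \frac{x}{p}+\frac{y}{q} \Bigr),
\label{lattice}
\end{equation}
where $\epsilon$ equals $-1$ on the open interval $(\theta,\theta+1)$, $0$ at its two endpoints, and $+1$ elsewhere.

\begin{lemma}
Let $\omega=e^{2\pi i \theta}$ with $0<\theta<1$. Then
\begin{enumerate}
\item[(i)] $\sigma_\omega(T(p,q)) \geq -2\theta(1-\theta)pq-(p-1)$,
\item[(ii)] $\sigma_\omega(T(p,q)) \leq -2\theta(1-\theta)pq+(p-1)$, provided $p\theta \in \Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g(u)=2|u-\theta|-1$. Fix $x$ and let $t=q\,|x/p-\theta|$, so that $0 \leq t<q$. The inner sum of~(\ref{lattice}) equals $\sum_{y=1}^{q-1} \operatorname{sgn}(t-y)$; for $x/p>\theta$, replace $y$ by $q-y$ to see this. It therefore differs from $2t-q=q\,g(x/p)$ by at most $1$. Summing over $x$ gives
$$|\sigma_\omega(T(p,q))-pq\,I| \leq p-1, \quad \text{where } I=\frac{1}{p} \sum_{x=1}^{p-1} g \Bigl( \frac{x}{p} \Bigr).$$
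Since $g(0)+g(1)=0$, the number $I$ is the trapezoidal sum of $g$ on $[0,1]$ with step $1/p$. As $g$ is convex,
$$I \geq \int_0^1 g(u)\,du=-2\theta(1-\theta).$$
Equality holds if $p\theta \in \Z$, for then $g$ is affine between consecutive nodes.
\end{proof}

For completeness, we include the standard argument for the lower bound. It uses the Murasugi-Tristram inequality (\cite{Mu}, \cite{Tr}) in the following form, see~\cite[Section~2.4]{Co}. Suppose that a link $J$ bounds a smooth oriented surface $F$ in the $4$-ball without closed components. Then $|\sigma_\omega(J)| \leq 1-\chi(F)$ for every root of unity $\omega$ of prime order that is not a zero of the Alexander polynomial of $J$.

\begin{proposition}
All non-trivial positive torus links $K$, $L$ satisfy $\tau(K,L) \leq d_\chi(K,L)$.
\end{proposition}

\begin{proof}
Let $S$ be a cobordism from $K$ to $L$ without closed components. We may assume that some component meets both ends. Indeed, otherwise $\chi(S) \leq \chi(K)+\chi(L)$, and by~(\ref{shorten}) this value is attained by saddle moves passing through the Hopf link $T(2,2)$.

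Capping off either end of $S$ with a Milnor fibre now creates no closed component, so $|\chi(K)-\chi(L)| \leq -\chi(S)$. Next, remove from $S^3 \times [0,1]$ a neighbourhood of an arc in $S$ joining the two ends. This leaves a surface of Euler characteristic $\chi(S)+1$ in a $4$-ball, bounded by a connected sum of $L$ and the reversed mirror image of $K$. That link is fibred, so its Alexander polynomial is non-zero. Hence
$$|\sigma_\omega(K)-\sigma_\omega(L)| \leq -\chi(S)$$
for a dense set of $\omega$. By~(\ref{lattice}), both signatures are step functions whose value at each $\omega \neq 1$ is the mean of the one-sided limits. They vanish at $\omega=1$. The inequality thus holds for all $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~1]
Write $\tau=\tau(K,L)$. By Proposition~2, only the upper bound remains. If $a=c$, then~(\ref{shorten}) gives $d_\chi(K,L) \leq \tau$. So let $a<c$, and put
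$$m=\chi(K)-\chi(L), \qquad A=\frac{a-1}{a}\,(ab-cd), \qquad E=(c-a)c^2.$$
Note that $m \leq \tau$. We will prove three inequalities between these numbers.

\medskip
\noindent
i) \emph{The cobordism.} Let $M=T(a,e) \preceq L$ be the link of Proposition~1, so that $ae \geq cd-E$. If $b \leq e$, then $K \preceq M \preceq L$, hence $d_\chi(K,L) \leq \tau$ and we are done. Otherwise $M \preceq K$. We can then go from $K$ to $M$ in $(a-1)(b-e)$ saddle moves, and from $M$ to $L$ in $(a-1)(b-e)+m$ saddle moves. Since $(a-1)(b-e) \leq A+E$, we obtain
\begin{equation}
d_\chi(K,L) \leq \tau+2A+2E.
\label{one}
\end{equation}

\medskip
\noindent
ii) \emph{The signature.} We claim that
\begin{equation}
A \leq 2\tau+\tfrac{2}{3}E.
\label{two}
\end{equation}
We may assume $ab>cd$. Take $\theta=\lfloor a/2 \rfloor/a$ and $\omega=e^{2\pi i \theta}$. Then $2\theta(1-\theta) \geq \theta \geq \frac{a-1}{2a}$. Lemma~2, part~(i) for $L$ and part~(ii) for $K$, yields
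$$\tau \geq \sigma_\omega(L)-\sigma_\omega(K) \geq 2\theta(1-\theta)(ab-cd)-(a+c-2) \geq \frac{A}{2}-(2c-3).$$
The claim follows, because $2c-3 \leq c^2/3 \leq E/3$.

\medskip
\noindent
iii) \emph{The Euler characteristic.} By~(\ref{thom}), the parameter $b$ cancels from the sum $A+m$:
\begin{equation}
A+m=\frac{(c-a)(d-a)}{a} \geq E.
\label{three}
\end{equation}
The inequality holds since $d \geq c^3 \geq (a+1)c^2 \geq ac^2+a$.

\medskip
From~(\ref{three}) and~(\ref{two}) we get $E \leq 3\tau+\frac{2}{3}E$. Therefore $E \leq 9\tau$ and $A \leq 8\tau$, and~(\ref{one}) becomes $d_\chi(K,L) \leq 35\tau$.
\end{proof}

\section{Lowering the constant}

The hypothesis $d \geq c^3$ was needed only in step~iii). Steps~i) and~ii) show that
$$d_\chi(K,L) \leq 5\tau(K,L)+\tfrac{10}{3}(c-a)c^2$$
whenever $2 \leq a \leq b$ and $a \leq c \leq d$. If $d \geq \lambda c^3$ with $\lambda \geq 1$, then~(\ref{three}) holds with $\lambda E$ in place of $E$, which gives $E \leq 9\tau/(3\lambda-2)$. In that range
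$$d_\chi(K,L) \leq \Bigl( 5+\frac{30}{3\lambda-2} \Bigr) \tau(K,L).$$
So Baader's theorem holds with any factor greater than $5$, with finitely many exceptions for each braid index. His question whether the exceptions can be dropped altogether is not settled by this argument.

\end{document}
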